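\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand*{\maxzero}[1]{[#1]_{+}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{A Milnor--Wood inequality for Y-seed mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any quiver mutation sequence, we consider the sum of the Rogers dilogarithms at the mutation points, minus the number of red mutations. For periodic sequences it vanishes by the dilogarithm identity. We express its gradient by the Jacobian matrix of the cluster transformation, and we prove that it is maximized exactly by the reddening sequences. Consequently, if a quiver has a reddening sequence, then the dilogarithm identity holds for all mutation sequences, up to an error that is bounded independently of the sequence. As applications, we prove a Milnor--Wood inequality for the cluster modular group of every such quiver, and we give an obstruction to reddening sequences in terms of Neumann--Zagier matrices.
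\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The \emph{Y-seed mutations} of Fomin and Zelevinsky~\cite{FZ4} form a class of birational dynamical systems that contains Zamolodchikov's Y-systems~\cite{Zamolodchikov}. One of the few general laws known for them is the \emph{dilogarithm identity}, proved by Chapoton~\cite{Chapoton} in a special case and by Nakanishi~\cite{Nakanishi} in general. It says that along a periodic mutation sequence, a sum of Rogers dilogarithms is equal to the number of red mutations. Periodic sequences are rare, however. For instance, a sequence that represents a mapping class of infinite order is never periodic. In this paper we show that the identity survives without periodicity, up to a uniformly bounded error, and we draw consequences for cluster modular groups.

Let $B$ be an $n\times n$ skew-symmetric integer matrix, and let $\gamma$ be a mutation sequence
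\begin{align}\label{intro: transition}
(B,y)=(B(0),Y(0)) \xrightarrow{\sigma_1\circ\mu_{m_1}} \cdots \xrightarrow{\sigma_T\circ\mu_{m_T}} (B(T),Y(T)),
\end{align}
where the $\sigma_t$ are permutations. Its \emph{cluster transformation} is $\mu_\gamma(y)=Y(T)$. We call $\gamma$ a \emph{period} if $\mu_\gamma$ is a permutation of the variables. Each mutation in \eqref{intro: transition} is \emph{green} or \emph{red} according to the sign of its $\mathbf{c}$-vector, and we write $r(\gamma)$ for the number of red mutations. The sequence is \emph{reddening} if all the $\mathbf{c}$-vectors of the last seed are negative. For $y\in\R_{>0}^n$, define
\begin{align*}
D_\gamma(y)=\frac{6}{\pi^2}\sum_{t=1}^T L(z_t)-r(\gamma),\qquad z_t=\frac{Y_{m_t}(t-1)}{1+Y_{m_t}(t-1)},
\end{align*}
where $L$ is the Rogers dilogarithm. Nakanishi's identity states that $D_\gamma=0$ for periods. In general, the only evident bound is $|D_\gamma|\le T$. Let
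\begin{align*}
\kappa(B)=\sup_{\gamma,\,y}D_\gamma(y),
\end{align*}
where $\gamma$ runs over all mutation sequences that start at $B$. Our main result is the following.

\begin{theorem}[Theorem \ref{theorem: main}]\label{intro: main}
Suppose that $B$ has a reddening sequence $\rho$. Then every mutation sequence $\gamma$ starting at $B$ satisfies
\begin{align*}
0\le D_\gamma(y)\le D_\rho(y)\qquad (y\in\R_{>0}^n).
\end{align*}
At any given $y$, the first inequality is an equality if and only if $\gamma$ is a period, and the second is an equality if and only if $\gamma$ is reddening. In particular, $\kappa(B)$ is finite. It is equal to the number of green mutations of $\rho$ performed on $-B$, minus $r(\rho)$.
\end{theorem}

The point of Theorem \ref{intro: main} is that the upper bound does not involve $\gamma$. For example, if $B$ is acyclic, then $\kappa(B)=n$. So for any mutation sequence of any length, and any positive initial values, the normalized dilogarithm sum differs from the number of red mutations by less than $n$. Reddening sequences were introduced by Keller~\cite{Keller}. They exist for acyclic quivers~\cite{BDP}, for most surfaces~\cite{Mills}, and for higher Teichm\"uller spaces~\cite{GS}; see~\cite{Ishibashi} for a longer list.

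Our first application concerns the \emph{cluster modular group} $\Gamma(B)$, the group of cluster transformations of \emph{mutation loops}, that is, of sequences with $B(T)=B$. The number of green mutations minus the number of red ones is $0$ for a square relation and $\pm1$ for a pentagon relation. It therefore measures a central extension of $\Gamma(B)$, which we describe by a cocycle $e$.

\begin{theorem}[Theorem \ref{theorem: MW}]\label{intro: MW}
Suppose that $B$ has a reddening sequence. Then
\begin{align*}
e(\mu_\gamma,\mu_{\gamma'})=r(\gamma\gamma')-r(\gamma)-r(\gamma')
\end{align*}
is a well-defined $2$-cocycle on $\Gamma(B)$ with $0\le e\le\kappa(B)$, and both bounds are attained. If $\gamma$ is a product of $g\ge1$ commutators of mutation loops and $\mu_\gamma=\id$, then
\begin{align*}
\bigl|\#\{\text{green mutations in }\gamma\}-\#\{\text{red mutations in }\gamma\}\bigr|\le 4(g-1)\,\kappa(B).
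\end{align*}
\end{theorem}

Thus $r$ is a quasimorphism on mutation loops. The models for this statement are Meyer's signature cocycle~\cite{Meyer} and the Rademacher function~\cite{Atiyah,BargeGhys}. For punctured surfaces, the central extension defined by the pentagon relation in quantum Teichm\"uller theory was expressed by Meyer and Euler classes in~\cite{FunarKashaev}, and those classes are bounded because they come from actions on homology and on circles. No such action is given for a general quiver. Theorem \ref{intro: MW} shows that a reddening sequence can take its place. To our knowledge, boundedness was not known for general cluster modular groups.

Our second application goes in the opposite direction. Mizuno~\cite{Mizuno} attached to a mutation sequence a pair of \emph{Neumann--Zagier matrices} $A_\pm$. He proved that once-punctured closed surfaces have no reddening sequences (see also~\cite{Ladkani}) by observing that the \emph{columns} of $A_\pm$ sum to zero for these surfaces. We obtain an obstruction from the \emph{rows}.

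\begin{theorem}[Theorem \ref{theorem: obstruction}]\label{intro: obstruction}
Suppose that $B$ has a fully mutated mutation loop whose gluing equations have two solutions in $(0,1)^T$ with different dilogarithm sums. This is the case if all rows of $A_+$ and $A_-$ sum to zero. Then $\kappa(B)=\infty$, and $B$ has no reddening sequence.
\end{theorem}

The two obstructions are of different kinds, because $\kappa(B)$ is finite for once-punctured surfaces (Proposition \ref{proposition: once punctured}). In particular, finiteness of $\kappa(B)$ does not imply that a reddening sequence exists. We do not have a characterization of the matrices with $\kappa(B)<\infty$, and we treat only skew-symmetric matrices.

The proof of Theorem \ref{intro: main} has two ingredients. In Section \ref{section: red}, we show that the number of red mutations is a monotone function of the tropical initial condition. This uses the scattering diagrams of Gross, Hacking, Keel and Kontsevich~\cite{GHKK}, which were first applied to reddening sequences by Muller~\cite{Muller}. In Section \ref{section: jacobian}, we write the gradient of $D_\gamma$ as the transposed Jacobian matrix applied to a vector of constant sign, and deduce that $D_\gamma$ is controlled by its tropical limits. The gradient formula is a differential version of the wedge product computation of~\cite{FG,Nakanishi}, and the use of the limit $y\to0$ goes back to~\cite{Chapoton,Nakanishi}. Other extensions of the dilogarithm identity, to loops in scattering diagrams and to algebras of finite representation type, are in~\cite{NakanishiScattering,AFPST}.

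\section{Y-seed mutations}\label{section: mutations}
\subsection{Mutation sequences and dilogarithm sums}
Throughout, exchange matrices are skew-symmetric of size $n\ge1$, and $\maxzero{a}=\max(a,0)$. The mutation $\mu_k(B,Y)=(\widetilde B,\widetilde Y)$ of a Y-seed is defined by
\begin{align}
\widetilde B_{ij}&=\begin{cases}-B_{ij}&\text{if $i=k$ or $j=k$},\\ B_{ij}+\maxzero{B_{ik}}\maxzero{B_{kj}}-\maxzero{-B_{ik}}\maxzero{-B_{kj}}&\text{otherwise},\end{cases}\notag\\
\widetilde Y_i&=\begin{cases}Y_k^{-1}&\text{if $i=k$},\\ Y_i\,Y_k^{\maxzero{B_{ki}}}(1+Y_k)^{-B_{ki}}&\text{if $i\ne k$}.\end{cases}\label{eq: Y mutation}
\end{align}
A \emph{mutation sequence} $\gamma$ consists of an initial matrix and a finite word in mutations and permutations of the indices. Its length $|\gamma|=T$ is the number of mutations, and we use the notation of \eqref{intro: transition}. Permutations only relabel the data, so we suppress them in the proofs. We write $\gamma\gamma'$ for $\gamma$ followed by $\gamma'$, and $\gamma^{-1}$ for the reversed sequence, which starts at $B(T)$. The map $\mu_\gamma$ is a diffeomorphism of $\R_{>0}^n$, and $\mu_{\gamma\gamma'}=\mu_{\gamma'}\circ\mu_\gamma$.

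The Rogers dilogarithm $L(z)=\Li_2(z)+\frac12\log z\log(1-z)$ increases from $0$ to $\pi^2/6$ on $(0,1)$, and $L(z)+L(1-z)=\pi^2/6$. With $z_t$ as in the introduction, put
\begin{align*}
\cL_\gamma(y)=\frac6{\pi^2}\sum_{t=1}^TL(z_t).
\end{align*}
Reversing a mutation replaces $z_t$ by $1-z_t$. Hence
\begin{align}\label{eq: L additive}
\cL_{\gamma\gamma'}=\cL_\gamma+\cL_{\gamma'}\circ\mu_\gamma,\qquad \cL_{\gamma^{-1}}\circ\mu_\gamma=|\gamma|-\cL_\gamma .
\end{align}

\subsection{$\mathbf{c}$-vectors and $F$-polynomials}
By \cite[Propositions 3.13 and 5.1]{FZ4}, there are vectors $\mathbf{c}_j(t)\in\Z^n$ and polynomials $F_i(t)\in\Z[y_1,\dots,y_n]$ such that $F_i(0)=1$ at the initial time $t=0$ and
\begin{align}\label{eq: separation}
Y_j(t)=y^{\mathbf{c}_j(t)}\prod_{i=1}^nF_i(t)^{B_{ij}(t)}.
\end{align}
A mutation at $k$ changes only $F_k$, by the rule
\begin{align}\label{eq: F mutation}
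F_k\widetilde F_k=(1+Y_k)\,y^{\maxzero{-\mathbf{c}_k}}\prod_{i=1}^nF_i^{\maxzero{-B_{ik}}}.
\end{align}

\begin{theorem}[\cite{DWZ,LS,GHKK}]\label{theorem: positivity}
Each $F_i(t)$ has constant term $1$ and non-negative coefficients. Each $\mathbf{c}_j(t)$ is non-zero, and its entries are all non-negative or all non-positive.
\end{theorem}

We call $\mathbf{c}_j(t)$ \emph{positive} or \emph{negative} accordingly. The $t$-th mutation is \emph{green} if $\mathbf{c}_{m_t}(t-1)$ is positive, and \emph{red} otherwise. Recall that $r(\gamma)$ is the number of red mutations and $D_\gamma=\cL_\gamma-r(\gamma)$. We also let $r^*(\gamma)$ be the number of \emph{green} mutations when the same word is applied to $-B$.

\subsection{Tropical points}
The tropicalization of \eqref{eq: Y mutation} is the piecewise linear homeomorphism of $\R^n$ given by
\begin{align}\label{eq: tropical mutation}
\widetilde x_k=-x_k,\qquad \widetilde x_i=x_i+\maxzero{B_{ki}}\,x_k-B_{ki}\maxzero{x_k}\quad(i\ne k).
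\end{align}
Starting from $x(0)=x$, a mutation sequence gives points $x(1),\dots,x(T)$. We write $\mu_\gamma^{\trop}(x)=x(T)$ and $\xi_t(x)=x_{m_t}(t-1)$.

\begin{definition}
A point $x\in\R^n$ is \emph{regular} for $\gamma$ if $\xi_t(x)\ne0$ for all $t$. For such a point, we set
\begin{align*}
R_\gamma(x)=\#\{t\mid \xi_t(x)>0\}.
\end{align*}
\end{definition}

The regular points form a dense open cone, on which $R_\gamma$ is locally constant. As in \eqref{eq: L additive}, we have
\begin{align}\label{eq: R additive}
R_{\gamma\gamma'}=R_\gamma+R_{\gamma'}\circ\mu^{\trop}_\gamma,\qquad R_{\gamma^{-1}}\circ\mu^{\trop}_\gamma=|\gamma|-R_\gamma .
\end{align}
Write $y=e^u$ with $u\in\R^n$. Since $|\log(1+e^a)-\maxzero{a}|\le\log2$, the function $\log Y_{m_t}(t-1)-\xi_t(u)$ is bounded. Therefore
\begin{align}\label{eq: limit}
\lim_{\lambda\to\infty}\cL_\gamma(e^{u+\lambda x})=R_\gamma(x)
\end{align}
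for every $u$ and every regular $x$.

If $x\in\R^n_{<0}$, then $x_j(t)=\mathbf{c}_j(t)\cdot x$ by \eqref{eq: separation} and Theorem \ref{theorem: positivity}. Also, the rule \eqref{eq: tropical mutation} is invariant under $(B,x)\mapsto(-B,-x)$. Hence both open orthants consist of regular points, and
\begin{align}\label{eq: orthants}
R_\gamma=r(\gamma)\ \text{ on }\R^n_{<0},\qquad R_\gamma=r^*(\gamma)\ \text{ on }\R^n_{>0}.
\end{align}

\section{The number of red mutations}\label{section: red}
\subsection{Walls}
We need only the following facts about cluster scattering diagrams. We call a subset of $\R^n$ \emph{negligible} if it lies in a countable union of linear subspaces of codimension two.

\begin{theorem}[{\cite[Theorems 1.12, 1.13, 1.24 and 1.28]{GHKK}}]\label{theorem: walls}
There are subsets $W(B)\subset\R^n$, compatible with permutations of the indices, with the following properties up to negligible sets.
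\begin{enumerate}
\item $W(B)$ is contained in the union of the hyperplanes $\nu^\perp$ with $\nu\in\Z_{\ge0}^n\setminus\{0\}$.
\item $W(B)$ contains the coordinate hyperplanes.
\item The map \eqref{eq: tropical mutation} sends $W(B)$ onto $W(\widetilde B)$.
\end{enumerate}
\end{theorem}

Here $W(B)$ is the support of the scattering diagram with principal coefficients, written in the coordinates $x_i=\langle e_i,m\rangle$ for the unfrozen indices $i$. In these coordinates, and with $\epsilon_{ik}=B_{ki}$, the map $T_k$ of \cite{GHKK} followed by the change of seed is \eqref{eq: tropical mutation}.

\subsection{Monotonicity}
\begin{theorem}\label{theorem: monotone}
Let $x$ and $x'$ be regular for $\gamma$, and suppose that $x_i\le x'_i$ for all $i$. Then $R_\gamma(x)\le R_\gamma(x')$. In particular,
\begin{align}\label{eq: tropical range}
r(\gamma)\le R_\gamma(x)\le r^*(\gamma)
\end{align}
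for every regular $x$.
\end{theorem}

\begin{proof}
Choose a finite central hyperplane arrangement such that all the maps $x\mapsto x(t)$ are linear on each closed chamber, and no $\xi_t$ vanishes in an open chamber. Since $R_\gamma$ is locally constant, we may move $x$ and $x'$ slightly so that they lie in open chambers, $x'-x\in\R^n_{>0}$, and each point of the segment $[x,x']$ lies on at most one hyperplane. It suffices to show that $R_\gamma$ does not decrease when the segment crosses a hyperplane $H$ at a point $p$. This is clear if $p$ is regular, so suppose that $\xi_s(p)=0$ for some $s$.

Let $U$ be a small ball around $p$. It is cut by $H$ into halves $U_-$ and $U_+$, which the segment meets in this order. The homeomorphism $x\mapsto x(t)$ is linear on each half. It therefore sends $U\cap H$ onto an open subset of a hyperplane $H_t$, and it sends $U_\pm$ to opposite sides of $H_t$.

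The function $\xi_s$ is linear and of constant sign on $U_+$, and it vanishes at $p$. So it vanishes on $U\cap H$, and $H_{s-1}$ is a coordinate hyperplane. By Theorem \ref{theorem: walls} (2) and (3), for \emph{every} $t$ the image of $U\cap H$ in $H_t$ lies in $W(B(t))$ up to a negligible set. By (1), we conclude that
\begin{align*}
H_t=\nu_t^\perp\quad\text{with}\quad\nu_t\in\Z^n_{\ge0}\setminus\{0\}\qquad(0\le t\le T).
\end{align*}
Let $o_t\in\{\pm1\}$ be the sign of $\nu_t$ on the image of $U_+$. We have $o_0=1$, because $\nu_0\cdot(x'-x)>0$. Let us compare $o_t$ with $o_{t-1}$, writing $k=m_t$.

Suppose first that $\xi_t(p)\ne0$. Near $p(t-1)$, the mutation is a linear map of the form $\widetilde x_k=-x_k$, $\widetilde x_i=x_i+a_ix_k$. It transforms the linear form $\nu_{t-1}$ into a linear form $\nu'$ that vanishes on $H_t$ and has the same entries as $\nu_{t-1}$ at all $i\ne k$. One of these entries is positive, since $p(t-1)$ lies in $H_{t-1}$ and its $k$-th coordinate is non-zero. Thus $\nu'$ is a positive multiple of $\nu_t$, and $o_t=o_{t-1}$. The $t$-th mutation contributes equally to $R_\gamma$ on $U_+$ and on $U_-$.

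Suppose next that $\xi_t(p)=0$. As above, both $H_{t-1}$ and $H_t$ are the hyperplane $\{x_k=0\}$, and $o_t=-o_{t-1}$. The sign of $\xi_t$ on $U_\pm$ is $\pm o_{t-1}$. So the $t$-th mutation contributes $o_{t-1}$ to the difference $R_\gamma|_{U_+}-R_\gamma|_{U_-}$.

In both cases the contribution is $(o_{t-1}-o_t)/2$. Summing over $t$, we obtain
\begin{align*}
R_\gamma|_{U_+}-R_\gamma|_{U_-}=\frac{1-o_T}{2}\ge0 .
\end{align*}
Finally, every point lies above a point of $\R^n_{<0}$ and below a point of $\R^n_{>0}$, so \eqref{eq: tropical range} follows from \eqref{eq: orthants}.
\end{proof}

\section{Jacobian matrix and dilogarithm sums}\label{section: jacobian}
\subsection{The gradient formula}
As in \cite{Mizuno}, let
\begin{align*}
K_\gamma(y)=\left(\frac{\partial\log Y_i(T)}{\partial u_j}\right)_{1\le i,j\le n}\qquad(y=e^u)
\end{align*}
be the Jacobian matrix of $\mu_\gamma$ in logarithmic coordinates. For a single mutation at $k$, put $z=Y_k/(1+Y_k)$ and $\beta_i=\maxzero{B_{ki}}-zB_{ki}$. Then
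\begin{align}\label{eq: dlog}
d\log\widetilde Y_k=-d\log Y_k,\qquad d\log\widetilde Y_i=d\log Y_i+\beta_i\,d\log Y_k\quad(i\ne k).
\end{align}
This matrix has determinant $-1$, and its entries are bounded because $0<z<1$. Hence, for a fixed $\gamma$, both $K_\gamma$ and $K_\gamma^{-1}$ are bounded on $\R_{>0}^n$.

For a function $a(u)$, put $E(a)=a-\sum_ju_j\,\partial a/\partial u_j$. The operator $E$ kills linear functions. Define
\begin{align*}
s_i(t)=E(\log F_i(t)),\qquad s_\gamma=(s_1(T),\dots,s_n(T)).
\end{align*}
If $F=\sum_\alpha c_\alpha y^\alpha$ is an $F$-polynomial, with the sum taken over its support, then
\begin{align}\label{eq: entropy}
E(\log F)=\sum_\alpha p_\alpha\log\frac{F}{y^\alpha},\qquad p_\alpha=\frac{c_\alpha y^\alpha}{F}.
\end{align}
The $c_\alpha$ are positive integers by Theorem \ref{theorem: positivity}. So every term in \eqref{eq: entropy} is non-negative, and the sum vanishes at a point only if $F=1$.

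\begin{proposition}\label{proposition: gradient}
For any mutation sequence $\gamma$, we have
\begin{align*}
\frac{\pi^2}{3}\,\nabla_u\cL_\gamma=-K_\gamma^{\top}s_\gamma .
\end{align*}
\end{proposition}

\begin{proof}
Consider one mutation at $k$, and put $\eta=\log Y_k$ and
\begin{align*}
h=-z\log z-(1-z)\log(1-z)=\log(1+e^\eta)-z\eta .
\end{align*}
Differentiating the definition of $L$ gives $dL(z)=\frac12h\,d\eta$. We also have $E(\log(1+e^\eta))=h+zE(\eta)$, and $E(\eta)=\sum_iB_{ik}s_i$ by \eqref{eq: separation}. Now apply $E$ to the logarithm of \eqref{eq: F mutation}. Since $B$ is skew-symmetric, we get
\begin{align*}
\widetilde s_k=-s_k+h+\sum_{i\ne k}\bigl(\maxzero{-B_{ik}}+zB_{ik}\bigr)s_i=-s_k+h+\sum_{i\ne k}\beta_is_i,
\end{align*}
while $\widetilde s_i=s_i$ for $i\ne k$. Together with \eqref{eq: dlog}, this yields
\begin{align*}
\sum_i\widetilde s_i\,d\log\widetilde Y_i=\sum_is_i\,d\log Y_i-h\,d\eta .
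\end{align*}
All $s_i$ vanish at the initial seed. Summing over the mutations in $\gamma$, we obtain $\sum_is_i(T)\,d\log Y_i(T)=-2\sum_tdL(z_t)$, which is the assertion.
\end{proof}

\subsection{The range of a dilogarithm sum}
\begin{lemma}\label{lemma: range}
For any mutation sequence $\gamma$, the infimum of $\cL_\gamma$ on $\R^n_{>0}$ is $r(\gamma)$ and the supremum is $r^*(\gamma)$.
\end{lemma}

\begin{proof}
By \eqref{eq: limit} and \eqref{eq: orthants}, both numbers are limits of values of $\cL_\gamma$. We show that $\inf\cL_\gamma\ge r(\gamma)$. The supremum is treated in the same way, using the other half of \eqref{eq: tropical range}. We regard $\cL_\gamma$ as a function of $u$ and write $F_i=F_i(T)$. The constants $C_1,C_2,C_3$ below depend only on $\gamma$.

Since $\cL_\gamma$ is bounded, for $\epsilon>0$ the function $\cL_\gamma(u)+\epsilon\sqrt{1+|u|^2}$ attains its minimum at a point $u_\epsilon$. Then $|\nabla\cL_\gamma(u_\epsilon)|\le\epsilon$, and $\cL_\gamma(u_\epsilon)\to\inf\cL_\gamma$ as $\epsilon\to0$. Proposition \ref{proposition: gradient} gives $s_i(T)\le C_1\epsilon$ at $u_\epsilon$.

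Let $v_i$ be an exponent of $F_i$ for which $y^{v_i}$ is largest at $u_\epsilon$. By \eqref{eq: entropy}, we have $\log(F_i/y^{v_i})\le C_1\epsilon$ at this point. Put $\delta=e^{C_1\epsilon}-1$, and take $\epsilon$ so small that $\delta<1$. Then $y^{v_i}$ has coefficient $1$ in $F_i$, and
\begin{align*}
q_\alpha:=y^{\alpha-v_i}\le\delta\quad\text{at $u_\epsilon$}
\end{align*}
for all other exponents $\alpha$ of $F_i$. In particular, the open cone defined by all the inequalities $(v_i-\alpha)\cdot x>0$ is not empty, as it contains $u_\epsilon$. There are finitely many possible tuples $(v_1,\dots,v_n)$. For each of those with a non-empty cone, fix once and for all a regular point $x$ with $(v_i-\alpha)\cdot x\ge1$ for all $i$ and $\alpha\neq v_i$.

At the point $u_\epsilon+\lambda x$ with $\lambda\ge0$, we have $q_\alpha\le\delta e^{-\lambda}$. By \eqref{eq: entropy},
\begin{align*}
s_i(T)=\log\frac{F_i}{y^{v_i}}+\sum_{\alpha\ne v_i}p_\alpha\log\frac1{q_\alpha}\le\sum_{\alpha\ne v_i}c_\alpha q_\alpha\Bigl(1+\log\frac1{q_\alpha}\Bigr)\le C_2\sqrt\delta\,e^{-\lambda/2}.
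\end{align*}
We integrate Proposition \ref{proposition: gradient} along this ray and use \eqref{eq: limit}. The result is
\begin{align*}
|\cL_\gamma(u_\epsilon)-R_\gamma(x)|\le C_3\sqrt\delta .
\end{align*}
By \eqref{eq: tropical range}, it follows that $\cL_\gamma(u_\epsilon)\ge r(\gamma)-C_3\sqrt\delta$. Letting $\epsilon\to0$ completes the proof.
\end{proof}

\begin{proposition}\label{proposition: range}
If $\gamma$ is a period, then $r(\gamma)=\cL_\gamma(y)=r^*(\gamma)$ for all $y\in\R^n_{>0}$. Otherwise, $r(\gamma)<\cL_\gamma(y)<r^*(\gamma)$ for all $y\in\R^n_{>0}$.
\end{proposition}

\begin{proof}
The first case is Nakanishi's identity, which we can recover as follows. If $\gamma$ is a period, then $\mu_\gamma^{\trop}$ preserves both orthants. So \eqref{eq: R additive} and \eqref{eq: orthants} give
\begin{align*}
r^*(\gamma)-r(\gamma)=r(\gamma^{-1})-r^*(\gamma^{-1})\le0,
\end{align*}
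and Lemma \ref{lemma: range} applies.

Conversely, suppose that $\cL_\gamma$ attains its infimum or its supremum. At that point $s_\gamma=0$ by Proposition \ref{proposition: gradient}, so $F_i(T)=1$ for all $i$. Then $\cL_\gamma$ is constant, equal to $r(\gamma)$, and $\mu_\gamma$ is the monomial map given by the matrix $C=(\mathbf{c}_1(T)\cdots\mathbf{c}_n(T))$. If some $\mathbf{c}_j(T)$ were negative, then the sequence $\gamma'$ obtained by appending $\mu_j$ to $\gamma$ would satisfy $\cL_{\gamma'}<r(\gamma)+1=r(\gamma')$. This contradicts Lemma \ref{lemma: range}, so $C$ has non-negative entries. By \eqref{eq: L additive}, $\cL_{\gamma^{-1}}$ is also constant, and the same argument shows that $C^{-1}$ is an integer matrix with non-negative entries. Hence $C$ is a permutation matrix, and $\gamma$ is a period.
\end{proof}

\begin{corollary}\label{corollary: invariance}
If $\gamma$ and $\gamma'$ start at $B$ and $\mu_\gamma=\mu_{\gamma'}$, then $D_\gamma=D_{\gamma'}$.
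\end{corollary}

\begin{proof}
The sequence $\gamma^{-1}\gamma'$ is a period, so $\cL_{\gamma'}-\cL_\gamma$ is constant by \eqref{eq: L additive}. Both $D_\gamma$ and $D_{\gamma'}$ have infimum $0$.
\end{proof}

By Lemma \ref{lemma: range}, the number $\kappa(B)$ of the introduction is
\begin{align}\label{eq: kappa}
\kappa(B)=\sup_\gamma\,\bigl(r^*(\gamma)-r(\gamma)\bigr)\in\Z_{\ge0}\cup\{\infty\}.
\end{align}

\begin{remark}
If $\gamma$ leads from $B$ to $B'$ and $\gamma'$ starts at $B'$, then $\cL_{\gamma'}\circ\mu_\gamma=\cL_{\gamma\gamma'}-\cL_\gamma$. Comparing oscillations gives $\kappa(B')\le2\kappa(B)$. Thus a finite bound at one seed gives a uniform bound on the whole mutation class.
\end{remark}

\section{Reddening sequences and cluster modular groups}\label{section: reddening}
\subsection{Reddening sequences maximize the dilogarithm sum}
\begin{theorem}\label{theorem: main}
Let $\rho$ be a reddening sequence and $\gamma$ any mutation sequence, both starting at $B$. Then
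\begin{align*}
0\le D_\gamma(y)\le D_\rho(y)
\end{align*}
for all $y\in\R^n_{>0}$. At any given $y$, equality holds on the left if and only if $\gamma$ is a period, and on the right if and only if $\gamma$ is reddening. Moreover, $\kappa(B)=r^*(\rho)-r(\rho)\le|\rho|$.
\end{theorem}

\begin{proof}
The statements about the left inequality are contained in Proposition \ref{proposition: range}. For the right one, consider the sequence $\delta=\rho^{-1}\gamma$, which starts at the last seed of $\rho$. By \eqref{eq: L additive},
\begin{align*}
\cL_\delta(\mu_\rho(y))=|\rho|-\cL_\rho(y)+\cL_\gamma(y).
\end{align*}
Let $\one=(1,\dots,1)$. Since $\rho$ is reddening, the point $x=\mu_\rho^{\trop}(-\one)$ lies in $\R^n_{>0}$. Hence \eqref{eq: orthants} and \eqref{eq: R additive} give
\begin{align*}
r^*(\delta)=R_\delta(x)=|\rho|-r(\rho)+r(\gamma).
\end{align*}
Subtracting, we find that
\begin{align*}
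D_\rho(y)-D_\gamma(y)=r^*(\delta)-\cL_\delta(\mu_\rho(y)).
\end{align*}
By Proposition \ref{proposition: range}, this is non-negative, and it vanishes only if $\delta$ is a period. In that case $\gamma$ and $\rho$ have the same final $\mathbf{c}$-vectors up to order, so $\gamma$ is reddening. Conversely, if $\gamma$ is reddening, then we can exchange the roles of $\gamma$ and $\rho$, and equality follows. Finally, $\kappa(B)=\sup_yD_\rho(y)=r^*(\rho)-r(\rho)$ by Lemma \ref{lemma: range}.
\end{proof}

\begin{corollary}\label{corollary: attained}
Fix $y\in\R_{>0}^n$. Then $B$ has a reddening sequence if and only if the function $\gamma\mapsto D_\gamma(y)$ attains its supremum.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{theorem: main}. If $\gamma$ is not reddening, then we can append a green mutation, and this strictly increases $D_\gamma(y)$.
\end{proof}

\begin{example}\label{example: acyclic}
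Let $B$ be acyclic, labeled so that $B_{ij}\le0$ for $i<j$. The sequence $\rho$ that mutates at $1,2,\dots,n$ is green and reddening. Its mutated variables $w_t=Y_t(t-1)$ are given by
\begin{align*}
w_t=y_t\prod_{s<t}(1+w_s)^{-B_{st}}.
\end{align*}
They all tend to infinity with $y$, so $r^*(\rho)=n$ and $\kappa(B)=n$. Thus every mutation sequence starting at $B$ satisfies
\begin{align*}
0\le\sum_{t=1}^TL(z_t)-\frac{\pi^2}6\,r(\gamma)\le\sum_{t=1}^nL\Bigl(\frac{w_t}{1+w_t}\Bigr)<\frac{n\pi^2}6 .
\end{align*}
For $n=2$ and $B_{12}=-1$, the sequence that mutates at $2,1,2$ is also reddening. The resulting equality is the five-term relation.
\end{example}

The next corollary says that the count of red mutations hardly depends on the tropical initial condition. It may be compared with asymptotic sign coherence~\cite{GekhtmanNakanishi,BurcroffNeville} and sign stability~\cite{IshibashiKano}, which concern the individual signs along special sequences.

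\begin{corollary}\label{corollary: green}
Suppose that $\kappa(B)<\infty$. Then $0\le R_\gamma(x)-r(\gamma)\le\kappa(B)$ for every $\gamma$ starting at $B$ and every regular $x$. Along any infinite green sequence starting at $B$, we have
\begin{align*}
\#\{t\mid\xi_t(x)>0\}\le\kappa(B),\qquad\sum_{t=1}^\infty L(z_t)\le\frac{\pi^2}6\,\kappa(B)
\end{align*}
for all $x\in\R^n$ and all $y\in\R^n_{>0}$.
\end{corollary}

\begin{proof}
The first statement follows from \eqref{eq: tropical range} and \eqref{eq: kappa}. Every finite initial part of a green sequence has $r=0$. This gives the bound on the series, and the bound on the count for regular points. The inequalities $\xi_t(x)>0$ are open conditions, so the latter bound extends to all $x$.
\end{proof}

\subsection{The Milnor--Wood inequality}
Let $\Gamma(B)$ be the group of cluster transformations of mutation loops at $B$. We multiply in the order of concatenation, so that $\varphi\psi$ denotes $\psi\circ\varphi$. By Corollary \ref{corollary: invariance}, we may write $D_\varphi=D_\gamma$ for $\varphi=\mu_\gamma$. For loops $\gamma$ and $\gamma'$ representing $\varphi$ and $\psi$, put
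\begin{align*}
e(\varphi,\psi)=r(\gamma\gamma')-r(\gamma)-r(\gamma').
\end{align*}
By \eqref{eq: L additive}, we have
\begin{align}\label{eq: cocycle}
D_\varphi+D_\psi\circ\varphi=D_{\varphi\psi}+e(\varphi,\psi).
\end{align}
So $e$ depends only on $\varphi$ and $\psi$. It is an integer-valued $2$-cocycle, by the associativity of concatenation.

\begin{theorem}\label{theorem: MW}
Suppose that $\kappa(B)<\infty$.
\begin{enumerate}
\item We have $0\le e\le\kappa(B)$. If $B$ has a reddening sequence, then both bounds are attained.
\item Let $g\ge1$, and let $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ be mutation loops at $B$ such that
\begin{align*}
\gamma=\alpha_1\beta_1\alpha_1^{-1}\beta_1^{-1}\cdots\alpha_g\beta_g\alpha_g^{-1}\beta_g^{-1}
\end{align*}
satisfies $\mu_\gamma=\id$. Then $\bigl||\gamma|-2r(\gamma)\bigr|\le4(g-1)\,\kappa(B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{eq: R additive} and \eqref{eq: orthants},
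\begin{align*}
e(\varphi,\psi)=R_{\gamma'}\bigl(\mu_\gamma^{\trop}(-\one)\bigr)-r(\gamma').
\end{align*}
This lies between $0$ and $\kappa(B)$ by Corollary \ref{corollary: green}, and it vanishes for $\varphi=\id$. A reddening sequence $\rho$ becomes a loop after a permutation \cite[Proposition 2.10]{BDP}. For $\gamma=\gamma'=\rho$, the right-hand side is $r^*(\rho)-r(\rho)=\kappa(B)$.

(2) Let $\widetilde\Gamma$ be the set of pairs $(\varphi,D_\varphi+a)$ with $\varphi\in\Gamma(B)$ and $a\in\R$, with the product
\begin{align*}
(\varphi,f)(\psi,f')=(\varphi\psi,\,f+f'\circ\varphi).
\end{align*}
By \eqref{eq: cocycle}, this is the central extension of $\Gamma(B)$ by $\R$ with cocycle $e$. By \eqref{eq: L additive}, the assignment $\alpha\mapsto(\mu_\alpha,\cL_\alpha-|\alpha|/2)$ sends concatenations of loops to products and reversed loops to inverses. It sends $\gamma$ to the central element $r(\gamma)-|\gamma|/2$, by Proposition \ref{proposition: range}.

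The loops $\alpha_i$ and $\beta_i$ define a homomorphism to $\Gamma(B)$ from the fundamental group of a closed oriented surface $\Sigma$ of genus $g$. The central element just computed is the product of the commutators of lifts of the generators. Up to sign, it is therefore the value of the pullback of $[e]$ on $[\Sigma]$. Constant cochains of degree two are coboundaries, so $[e]$ is represented by $e-\kappa(B)/2$, whose supremum norm is at most $\kappa(B)/2$. The simplicial volume of $\Sigma$ is $4g-4$ \cite{Gromov}. Hence $|r(\gamma)-|\gamma|/2|\le(2g-2)\,\kappa(B)$.
\end{proof}

The case $g=1$ is an exact identity: if the cluster transformations of two loops commute, then exactly half of the mutations in their commutator are red.

By Theorem \ref{theorem: MW} (1), the sequence $r(\gamma^k)$ is superadditive. So the limit
\begin{align*}
\rot(\gamma)=\lim_{k\to\infty}\frac{r(\gamma^k)}{k}
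\end{align*}
exists for every loop $\gamma$, and $0\le\rot(\gamma)-r(\gamma)\le\kappa(B)$. Example \ref{example: Markov} below shows that $\rot$ need not be additive.

\subsection{Non-existence of reddening sequences}
We recall the Neumann--Zagier matrices from \cite[Section 3]{Mizuno}. Given a mutation loop $\gamma$ of length $T$, follow each vertex along the loop, with the last seed glued to the first. The loop is \emph{fully mutated} if every vertex is eventually mutated. In this case, the mutations cut the trajectories of the vertices into $T$ segments. For a segment $p$, let $n^0_{pt}$ be the number of its ends at the $t$-th mutation. Let $n^\pm_{pt}$ be the sum of $\maxzero{\pm B_{m_ti}(t-1)}$ over the vertices $i$ that lie on $p$ just before this mutation. The matrices $A_\pm$ have entries $a^\pm_{pt}=n^0_{pt}-n^\pm_{pt}$.

By \cite[Proposition 3.8 and Corollary 3.9]{Mizuno}, the map $y\mapsto(z_1,\dots,z_T)$ is a bijection from the fixed points of $\mu_\gamma$ in $\R^n_{>0}$ to the solutions in $(0,1)^T$ of the \emph{gluing equations}
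\begin{align}\label{eq: gluing}
\prod_{t=1}^Tz_t^{-a^+_{pt}}(1-z_t)^{a^-_{pt}}=1\qquad\text{for all $p$}.
\end{align}

\begin{theorem}\label{theorem: obstruction}
Let $\gamma$ be a fully mutated mutation loop at $B$. If $\kappa(B)<\infty$, then every solution $z\in(0,1)^T$ of \eqref{eq: gluing} satisfies
\begin{align*}
\frac6{\pi^2}\sum_{t=1}^TL(z_t)=\rot(\gamma).
\end{align*}
Consequently, if two solutions have different dilogarithm sums, then $\kappa(B)=\infty$ and $B$ has no reddening sequence. This happens whenever all rows of $A_+$ and $A_-$ sum to zero.
\end{theorem}

\begin{proof}
Let $y$ be the fixed point corresponding to $z$. Then $\cL_{\gamma^k}(y)=k\,\cL_\gamma(y)$, so
\begin{align*}
0\le k\,\cL_\gamma(y)-r(\gamma^k)\le\kappa(B)
\end{align*}
for all $k\ge1$. Dividing by $k$ gives the identity, and the second statement follows from Theorem \ref{theorem: main}. If all rows of $A_\pm$ sum to zero, then $(a,\dots,a)$ solves \eqref{eq: gluing} for every $a\in(0,1)$, and $L(a)$ is not constant.
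\end{proof}

\begin{example}
Consider the Somos-4 quiver~\cite{FordyMarsh}, given by
\begin{align*}
B=\begin{pmatrix}0&-1&2&-1\\1&0&-3&2\\-2&3&0&-1\\1&-2&1&0\end{pmatrix}.
\end{align*}
The mutation at $1$ followed by a cyclic permutation is a loop $\gamma$ with $A_+=A_-=(0)$ and
\begin{align*}
\mu_\gamma(y)=\Bigl(y_2(1+y_1),\ \frac{y_1^2y_3}{(1+y_1)^2},\ y_4(1+y_1),\ \frac1{y_1}\Bigr).
\end{align*}
The point $\bigl(a,\frac a{1+a},\frac{1+a}a,\frac1a\bigr)$ is fixed for every $a>0$. Letting $a\to0$ and $a\to\infty$ in Lemma \ref{lemma: range} gives $r(\gamma^k)=0$ and $r^*(\gamma^k)=k$. So the evident bound $D_{\gamma^k}\le k$ cannot be improved, and some hypothesis on $B$ is necessary in Theorem \ref{theorem: main}.
\end{example}

\subsection{Once-punctured surfaces}
The hypothesis $\kappa(B)<\infty$ in Theorem \ref{theorem: MW} also holds for the standard examples without reddening sequences.

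\begin{proposition}\label{proposition: once punctured}
Let $B$ be the exchange matrix of an ideal triangulation of a closed oriented surface of positive genus with one puncture. Then $\kappa(B)<\infty$, but $\sup_\gamma D_\gamma(y)$ is not attained for any $y$.
\end{proposition}

\begin{proof}
Take a connected unbranched double cover of the closed surface, and let $\widehat B$ be the exchange matrix of the lifted triangulation. The cover has two punctures, so $\widehat B$ has a reddening sequence~\cite{Mills}. No triangulation of the once-punctured surface has a self-folded triangle or a puncture of valence two. Hence the two lifts of an arc never lie in a common triangle, and no arrows cancel in the quivers. Each flip therefore lifts to two commuting flips, and this is compatible with \eqref{eq: Y mutation} when both lifts of an arc are given the same Y-variable.

A sequence $\gamma$ and a point $y$ thus lift to $\widehat\gamma$ and $\widehat y$ with $\cL_{\widehat\gamma}(\widehat y)=2\cL_\gamma(y)$. Comparing oscillations gives $2\kappa(B)\le\kappa(\widehat B)<\infty$. The last assertion follows from Corollary \ref{corollary: attained}, since $B$ has no reddening sequence~\cite{Mizuno}.
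\end{proof}

\begin{example}\label{example: Markov}
For the once-punctured torus, we have $B_{12}=B_{23}=B_{31}=2$. Every mutation and every transposition sends $B$ to $-B$. Let $\iota$ be the loop consisting of $\mu_1$ followed by $(2\;3)$, and let $\alpha$ be the loop consisting of $\mu_1$ followed by $(1\;2)$. Then $\alpha=\iota\,c$, where $c$ is a cyclic permutation, a loop of length zero.

The loop $\iota^2$ is a period with one red mutation, so $\rot(\iota)=1/2$. Clearly $\rot(c)=0$. For $x_1<0$, the map $\mu_\alpha^{\trop}$ acts on the first two coordinates by $(x_1,x_2)\mapsto(2x_1+x_2,-x_1)$. The orbit of $(-1,-1)$ is $(-3,1),(-5,3),\dots$, so all powers of $\alpha$ are green and $\rot(\alpha)=0$. Thus $\rot$ is not additive.

If $e$ were the coboundary of a bounded real function on $\Gamma(B)$, then $r$ would lie at bounded distance from an additive function on loops, and that function would be $\rot$. Therefore $e$ defines a non-zero class in the bounded cohomology group $H^2_b(\Gamma(B);\R)$.
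\end{example}

\end{document}
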